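\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\n}{\mathbb{N}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Homeo}{\mathrm{Homeo}(2^{\n})}

\begin{document}

\title[Generic Cantor actions]{Every countable group embeds in a group with a generic action on the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable group embeds in a finitely generated group with the strong topological Rokhlin property (STRP), that is, with an action on the Cantor set whose conjugacy class is comeager. Kwiatkowska proved this property for free groups of finite rank, and the examples known so far were virtually free. We determine exactly when a direct product of two finitely generated non-amenable groups has the STRP: this depends only on the enumeration degree of the word problem. It follows that a question of Carrasco-Vargas has a negative answer. We also show that a free product of non-trivial finitely generated groups has the STRP if and only if every factor has both the STRP and the special symbol property.
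\end{abstract}
\maketitle

\section{Introduction}

The actions of a countable group $G$ on the Cantor set form a Polish space $\mathrm{Hom}(G,\Homeo)$, on which $\Homeo$ acts by conjugation. An action is \emph{generic} if its conjugacy class is comeager. Following Hochman \cite{Ho}, we say that $G$ has the \emph{strong topological Rokhlin property (STRP)} if it has a generic action. Thus $\Homeo$ has ample generics precisely when all the free groups $F_m$, $m\in\n$, have the STRP.

The property has been established for:
\begin{enumerate}
\item the group $\z$ (Kechris and Rosendal \cite{KR});
\item the groups $F_m$ (Kwiatkowska \cite{K});
\item free products of finitely many finite or cyclic groups (Doucha \cite{D}).
\end{enumerate}
These groups are virtually free, and to our knowledge no group that is not virtually free was known to have the STRP. The property fails for $\z^d$, $d\geq 2$ \cite{Ho}, for finitely generated nilpotent groups that are not virtually cyclic \cite{D}, and for amenable groups that are not finitely generated (Doucha, Melleray, and Tsankov \cite{DMT}). Carrasco-Vargas \cite{CV} showed that it fails for every recursively presented group that carries a subshift of finite type without computable points. He asked whether it fails for every direct product of two infinite finitely generated groups.

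Our main result answers this question negatively, and shows that the STRP puts no restriction on subgroups.

\begin{theorem}\label{main}
For every countable family of finitely generated groups there is an infinite, finitely generated, torsion-free group $K$ such that $H\times K$ has the STRP for every $H$ in the family. In particular, every countable group embeds in a finitely generated group with the STRP.
\end{theorem}

For example, one group $K$ makes $\z^d\times K$ and $F_m\times K$ have the STRP for all $d$ and $m$. We deduce Theorem \ref{main} from an exact criterion. Call $A\subseteq\n$ \emph{saturated} if, using only positive information about $A$, one can compute the Turing jump of a member of any non-empty closed set whose complement can be enumerated from positive information about $A$. The formal definition is in Section \ref{prelim}.

\begin{theorem}\label{direct}
Let $G_1$ and $G_2$ be finitely generated non-amenable groups. Then $G_1\times G_2$ has the STRP if and only if its word problem is saturated.
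\end{theorem}

We also find the exact range of the theorems of Kwiatkowska and Doucha among free products. Let $\mathbb S_G$ be the set of all $x\in\{0,1\}^G$ that take the value $1$ at most once. The group $G$ has the \emph{special symbol property} (Dahmani and Yaman \cite{DY}) if the subshift $\mathbb S_G$ is sofic. Finite groups and $\z$ have this property.

\begin{theorem}\label{free}
Let $G_1,\ldots,G_n$, $n\geq2$, be non-trivial finitely generated groups. Then $G_1*\cdots*G_n$ has the STRP if and only if every $G_i$ has both the STRP and the special symbol property.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item There are continuum many pairwise non-isomorphic finitely generated, torsion-free, one-ended groups with the STRP.
\item The STRP does not pass to direct factors.
\item The STRP is not preserved by free products.
\item The STRP is not a quasi-isometry invariant of finitely generated groups.
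\end{enumerate}
\end{corollary}

Item (4) should be compared with the easy fact that the STRP is a commensurability invariant (Proposition \ref{index}). A saturated set is never arithmetical, so our groups are not recursively presented. We do not decide whether a finitely presented group with the STRP must be virtually free, nor whether a group with the STRP must be finitely generated.

The proofs rest on Doucha's characterization of the STRP by projectively isolated subshifts \cite{D}. For Theorem \ref{direct} we combine it with two further tools. One is the simulation method of Barbieri, Sablik, and Salo \cite{BSS}. The other is the notion of a $\langle\mathrm{self}\rangle$-PA enumeration oracle, which comes from work of Miller and Soskova (see \cite{GKMS}); saturation is a strengthening of it. The computability obstruction of \cite{Ho,CV} relativizes to the word problem, but local rules can detect only the relations that hold, and not those that fail. For a saturated word problem the obstruction therefore disappears, and we show that in a product of non-amenable groups there is no other.

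Section \ref{prelim} collects background on subshifts and enumeration reducibility. Theorem \ref{free} is proved in Section \ref{sfree}. Section \ref{ssim} contains the simulation theorem, which we use in Section \ref{smain} to prove Theorems \ref{direct} and \ref{main} and Corollary \ref{cor}.

\section{Projective isolation and enumeration reducibility}\label{prelim}

From now on $G$ is a group with a finite symmetric generating set $S$. It acts on $\Sigma^G$ by $(gx)(h)=x(g^{-1}h)$. For a finite alphabet $\Sigma$, a \emph{subshift} is a non-empty closed invariant subset of $\Sigma^G$. It is an \emph{SFT} if it is defined by finitely many forbidden patterns, and it is \emph{sofic} if it is a factor of an SFT.

\medskip
{\bf Projectively isolated subshifts.}
A subshift $X$ is \emph{projectively isolated} if there are an SFT $Y$, a factor map $\pi\colon Y\to X$, and non-empty clopen sets $U_1,\ldots,U_k\subseteq Y$ such that $\pi(Y')=X$ for every subshift $Y'\subseteq Y$ that meets each $U_i$. We call $(Y,\pi,(U_i))$ a \emph{witness} for $X$. We use two immediate properties.
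\begin{enumerate}
\item[(P1)] Factors and finite unions of projectively isolated subshifts are projectively isolated. (For unions, take the disjoint union of witnesses.)
\item[(P2)] If $y_i\in U_i$ for each $i$, then the union of the orbits of $\pi(y_1),\ldots,\pi(y_k)$ is dense in $X$.
\end{enumerate}

\begin{theorem}[Doucha, {\cite[Theorem A]{D}}]
The group $G$ has the STRP if and only if, for every finite $\Sigma$, the projectively isolated subshifts are dense in the space of subshifts of $\Sigma^G$ with the Hausdorff topology.
\end{theorem}

A basic open set of this space consists of the subshifts of a given SFT that meet finitely many given clopen sets. Together with (P1), this gives the following form of the theorem.

\begin{proposition}\label{crit}
The group $G$ has the STRP if and only if for every SFT $Z$ and every non-empty clopen $V\subseteq Z$ there is a projectively isolated $X\subseteq Z$ that meets $V$. In that case the same holds for sofic $Z$ and for finitely many sets $V$ at once.
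\end{proposition}

{\bf Saturated sets.}
We code finite objects by natural numbers. For a computably enumerable (c.e.) set $\Phi$ of pairs $(n,D)$, with $D$ finite, let
\[
\Phi(A)=\{n\colon (n,D)\in\Phi\text{ for some }D\subseteq A\}.
\]
We write $B\leq_eA$ if $B=\Phi(A)$ for some such $\Phi$. This relation is transitive, and $\equiv_e$ denotes the associated equivalence.

A function $x$ is \emph{$A$-decidable} if its graph is $\leq_eA$. For a set, this means that both the set and its complement are $\leq_eA$; note that $A$ itself need not be $A$-decidable. If $x$ is $A$-decidable, then so is everything computable from $x$, and every set that is c.e. in $x$ is $\leq_eA$.

A subset of $2^\n$ is \emph{$A$-closed} if it is obtained by removing a family of cylinders that is $\leq_eA$. It is \emph{effectively closed} if it is $\emptyset$-closed. By compactness, if the sets $P_n$ are $A$-closed uniformly in $n$, then $\{n\colon P_n=\emptyset\}\leq_eA$.

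We say that $A$ is \emph{saturated} if every non-empty $A$-closed set has a member $x$ whose Turing jump $x'$ is $A$-decidable. This depends only on the $\equiv_e$-class of $A$. Applying the definition to $\{x\}$, we see that if $A$ is saturated and $x$ is $A$-decidable, then $x'$ is $A$-decidable. In particular, a saturated set $A$ is neither $A$-decidable nor arithmetical.

With $x$ in place of $x'$, the definition is that of a $\langle\mathrm{self}\rangle$-PA set. The next lemma adapts the construction of such sets; see \cite{GKMS}.

\begin{lemma}\label{exist}
For every $B\subseteq\n$ there is a saturated set $A$ with $B\leq_eA$.
\end{lemma}

\begin{proof}
List all the operators as $\Phi_0,\Phi_1,\ldots$, and let $P_e(C)$ be what remains of $2^\n$ after removing the cylinders in $\Phi_e(C)$. The set $P_e(C)$ decreases as $C$ increases. We construct subsets $A_0\supseteq A_1\supseteq\cdots$ of $\n\times\n$ and finite sets $D_0\subseteq D_1\subseteq\cdots$ with $D_e\subseteq A_e$. Let $D_0=\emptyset$. Let $A_0$ have $B$ as its column $0$, and let all its other columns be full.

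If $P_e(A_e)=\emptyset$, then by compactness $P_e(D)=\emptyset$ for some finite $D\subseteq A_e$. Put $D_{e+1}=D_e\cup D$ and $A_{e+1}=A_e$. Otherwise, pick $x_e\in P_e(A_e)$ and a column that has not been used so far and is disjoint from $D_e$. Obtain $A_{e+1}$ by replacing this column with the graph of $x_e'$, and put $D_{e+1}=D_e$.

Let $A=\bigcap_eA_e$. Then $B\leq_eA$, and $A$ contains every $D_e$. In the first case $P_e(A)=\emptyset$. In the second case $x_e\in P_e(A_e)\subseteq P_e(A)$, and the graph of $x_e'$ is a column of $A$.
\end{proof}

{\bf Patterns and the word problem.}
For a word $w\in S^*$, let $\bar w$ be its value in $G$. The \emph{word problem} is $W_G=\{w\colon\bar w=1\}$. Up to $\equiv_e$ it does not depend on $S$.

We regard finite alphabets as sets of eventually zero sequences, so that all subshifts lie in $(2^\n)^G$. A \emph{pattern} is a finite partial function $p$ from $S^*\times\n$ to $\{0,1\}$. A point $x\in(2^\n)^G$ \emph{has $p$ at $g$} if $x(g\bar w)(n)=p(w,n)$ on the domain of $p$, and $x$ \emph{omits} $p$ if it has $p$ nowhere. Let $X_\p$ be the set of points that omit every pattern in $\p$. For an invariant set $X$, let $L(X)$ be the set of patterns that some point of $X$ has at $1$.

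The \emph{lift} of $x$ is the function $\tilde x(w,n)=x(\bar w)(n)$. A function $\xi\colon S^*\times\n\to\{0,1\}$ is a lift if and only if $\xi(u,n)=\xi(v,n)$ whenever $u^{-1}v\in W_G$. Hence the lifts of the points of an SFT, or of a clopen subset of an SFT, form a $W_G$-closed set.

For recursively presented groups the next lemma is due to Carrasco-Vargas \cite{CV}, and the proof is the same.

\begin{lemma}\label{dec}
If $X$ is projectively isolated, then $L(X)$ is $W_G$-decidable.
\end{lemma}

\begin{proof}
Fix a witness $(Y,\pi,(U_i))$; the map $\pi$ is given by a finite local rule. We have $p\notin L(X)$ if and only if the set of $y\in Y$ such that $\pi(y)$ has $p$ at $1$ is empty. By (P2), we have $p\in L(X)$ if and only if, for some $i$, the set of $y\in U_i$ such that $\pi(y)$ omits $p$ is empty. After lifting, all these sets are $W_G$-closed uniformly in $p$.
\end{proof}

\section{Free products need a special symbol}\label{sfree}

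In this section we prove Theorem \ref{free}. Let $G=G_1*\cdots*G_n$. For subshifts $Z_i\subseteq\Sigma^{G_i}$, put
\[
[Z_1,\ldots,Z_n]=\{z\in\Sigma^G\colon (g^{-1}z)|_{G_i}\in Z_i\text{ for all }g\text{ and }i\}.
\]
Suppose that each $Z_i$ uses every letter of $\Sigma$, and choose $z_{i,a}\in Z_i$ with $z_{i,a}(1)=a$. For $a\in\Sigma$ define $z_a\in[Z_1,\ldots,Z_n]$ recursively by
\begin{equation}\label{rec}
z_a(1)=a,\qquad z_a(gh)=z_{i,z_a(g)}(h),
\end{equation}
where $h\in G_i$ and the normal form of $g$ does not end in $G_i$. In particular, every point of $Z_i$ extends to a point of $[Z_1,\ldots,Z_n]$.

By the usual higher block recoding, every SFT on $G$ is conjugate to one in \emph{standard form} $[Z_1,\ldots,Z_n]$, where the $Z_i$ are SFTs that use every letter. We can arrange at the same time that finitely many given clopen sets depend only on the letter at $1$, and that a given factor map acts letter by letter.

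\medskip
{\bf Sufficiency.}
Assume that each $G_i$ has the STRP and the special symbol property. Let $Z=[Z_1,\ldots,Z_n]$ be in standard form. By Proposition \ref{crit}, it is enough to find a projectively isolated subshift of $Z$ that uses every letter. As in \cite{K} and \cite{D}, we make configurations propagate deterministically away from a source.

\begin{lemma}
There is a projectively isolated $X_i\subseteq Z_i\times\mathbb S_{G_i}$ that has, for every $a\in\Sigma$, exactly one point with the symbol $(a,1)$ at the identity.
\end{lemma}

\begin{proof}
We refer to the second coordinate as the mark. The subshift $Z_i\times\mathbb S_{G_i}$ is sofic, so it contains a projectively isolated $X$ in which all the symbols $(a,1)$ occur. Every orbit contains at most one point that is marked at $1$. By (P2), the clopen set of such points of $X$ is finite. Choose one of them for each $a$. The chosen points form a clopen set $C$. Now erase the mark of $x\in X$ at $g$ unless $g^{-1}x\in C$. This defines a factor map, and its image is as required.
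\end{proof}

Let $X$ be the set of all $(z,m_1,\ldots,m_n)\in(\Sigma\times\{0,1\}^n)^G$ such that:
\begin{enumerate}
\item on every left coset of $G_i$, the pair $(z,m_i)$ reads a point of $X_i$;
\item for every $g$, at most one of $m_1(g),\ldots,m_n(g)$ is $0$.
\end{enumerate}
Call $g$ the \emph{entrance} of $gG_i$ if $m_i(g)=1$, and call $g$ a \emph{root} if it is the entrance of all its $n$ cosets. A coset has at most one entrance, and the letter at the entrance determines $(z,m_i)$ on the coset. An element that is not the entrance of one of its cosets is the entrance of all the others. Recursion on normal forms, as in \eqref{rec}, now gives two facts.
\begin{enumerate}
\item[(a)] For each $a$ there is exactly one $x_a\in X$ in which $1$ is a root with letter $a$.
\item[(b)] Every point of $X_i$ extends to a point of $X$. If it has no mark, the extension is unique.
\end{enumerate}

Take witnesses $(Y_i,\pi_i,(U_{ij})_j)$ for the $X_i$, with $\pi_i$ acting letter by letter. Let $Y$ be the SFT of all tuples $(y_1,\ldots,y_n)$ of configurations on $G$ with the following properties: $y_i$ reads a point of $Y_i$ on every coset of $G_i$; and for each $g$ the symbols $\pi_i(y_i(g))$ have the same $\Sigma$-coordinate, and at most one of them is unmarked. Cosets can be lifted independently, so the natural map $\pi\colon Y\to X$ is onto. By (a) and (b), the sets
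\[
\pi^{-1}(x_a)\qquad\text{and}\qquad\{y\in Y\colon y_i|_{G_i}\in U_{ij}\}
\]
are non-empty and clopen. Let a subshift $Y'\subseteq Y$ meet all of them, and put $X'=\pi(Y')$. Then $X'$ contains every $x_a$ and an extension of every point of every $X_i$. We show that $X'=X$.

Fix $x\in X$ and put $g_0=1$. If $g_k$ is not a root, let $C_k$ be the unique coset through $g_k$ of which $g_k$ is not the entrance, and let $g_{k+1}$ be the entrance of $C_k$, if there is one. If we reach a root, then $x$ is a translate of some $x_a$. If we reach a coset with no entrance, then $x\in X'$ by (b). Otherwise the sequence is infinite, and $g_k$ has a normal form of length $k$. Let $a_k$ be the letter of $x$ at $g_k$. The points $x$ and $g_kx_{a_k}$ agree on the part of $G$ that is reached from $g_k$ through $C_{k-1}$. This part contains all elements with normal form of length less than $k$. So $x=\lim_k g_kx_{a_k}\in X'$.

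Thus $X$ is projectively isolated. By (P1), its projection to $\Sigma^G$ is the required subshift of $Z$.

\medskip
{\bf Necessity.}
Assume that $G$ has the STRP. After grouping the factors, we may assume that $G=G_1*G_2$, and it is enough to treat $G_1$. Every projectively isolated subshift $X$ on $G$ has a \emph{standard witness}. By this we mean an SFT $Y=[Y_1,Y_2]\subseteq\Lambda^G$ in standard form and a letter-by-letter factor map $\pi\colon Y\to X$ such that every subshift of $Y$ that uses all of $\Lambda$ is mapped onto $X$.

\begin{lemma}
The group $G_1$ has the STRP.
\end{lemma}

\begin{proof}
Let $Z_1\subseteq\Sigma^{G_1}$ be an SFT that uses every letter, and let $V\subseteq Z_1$ be non-empty and clopen. Take a projectively isolated $X\subseteq[Z_1,\Sigma^{G_2}]$ that contains an extension of a point of $V$, and take a standard witness for it. Then $X_1=\{x|_{G_1}\colon x\in X\}$ is a subshift of $Z_1$ that meets $V$, and $X_1=\pi(Y_1)$. If $Y_1'\subseteq Y_1$ uses every letter, then so does $[Y_1',Y_2]$, and therefore $\pi(Y_1')=X_1$. So $X_1$ is projectively isolated.
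\end{proof}

\begin{lemma}
The group $G_1$ has the special symbol property.
\end{lemma}

\begin{proof}
Let $t\in G$ have infinite order. In the SFT $\{z\in\{0,1\}^G\colon z(g)\leq z(gt)\text{ for all }g\}$, the clopen set $\{z\colon z(1)=0,\ z(t)=1\}$ is non-empty and its points have infinite orbits. So there is an infinite projectively isolated $X$. Fix a standard witness for it.

Let $\Delta$ consist of $1$ and the elements whose normal form begins in $G_2$. The \emph{branch} of a configuration $x$ at $g$ is $(g^{-1}x)|_\Delta$. For $s\in G_2\setminus\{1\}$ we have $G=\Delta\cup s\Delta$, so $x$ is determined by two of its branches. Since $X$ is infinite, there is a letter $b\in\Lambda$ such that
\begin{equation}\label{branches}
\{\pi(y)|_\Delta\colon y\in Y,\ y(1)=b\}\quad\text{is infinite.}
\end{equation}

Construct points $y_c\in Y$, $c\in\Lambda$, as in \eqref{rec}, and let $Y'$ be the closure of the union of their orbits. Then $\pi(Y')=X$. Suppose that the normal form of $g$ does not end in $G_1$, and that $h\in G_1\setminus\{1\}$. Then the branch of $y_c$ at $gh$ is $y_{c'}|_\Delta$, where $c'=y_c(gh)$. So $y_c$ has at most $|\Lambda|+1$ distinct branches at the elements of any one coset of $G_1$. This is a closed invariant condition. Hence it holds for all points of $Y'$, and then for all points of $X$.

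On the other hand, $G$ is the disjoint union of the sets $h\Delta$, $h\in G_1$, and every coset of $G_1$ or $G_2$, other than $G_1$ itself, lies in one of them. So given $\eta\in Y_1$, we get a point of $Y$ by attaching at each $h\in G_1$ any branch of a point of $Y$ that starts with $\eta(h)$. By \eqref{branches} and the previous paragraph, $b$ occurs at most $|\Lambda|+1$ times in $\eta$.

Choose a point of $Y_1$ with the largest number of occurrences of $b$, and let $E\neq\emptyset$ be the set of their positions. Consider the SFT of all $(\eta,m)\in Y_1\times\{0,1\}^{G_1}$ such that, whenever $m(g)=1$, we have $\eta=b$ on $gE$ and $m=0$ on $gEE^{-1}\setminus\{g\}$. If $m(g)=m(g')=1$, then $gE=g'E$ by maximality. So $g'\in gEE^{-1}$, and $g'=g$. The projection to the second coordinate therefore maps this SFT onto $\mathbb S_{G_1}$.
\end{proof}

This proves Theorem \ref{free}. We add a routine observation, for which we claim no novelty. With \cite{K}, it shows that all finitely generated virtually free groups have the STRP.

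\begin{proposition}\label{index}
If $H$ has finite index in a finitely generated group $G$, then $H$ has the STRP if and only if $G$ does.
\end{proposition}

\begin{proof}
Up to conjugacy, a $G$-SFT is an $H$-SFT, and the system $G\times_HY\supseteq Y$ induced from an $H$-SFT $Y$ is a $G$-SFT. Its subshifts are the sets $G\times_HY'$, where $Y'\subseteq Y$ is an $H$-subshift.

Let $Z$ be a $G$-SFT. If $(Y,\pi,(U_i))$ is a witness for an $H$-subshift $X\subseteq Z$, then $G\times_HY$, the map $[g,y]\mapsto g\pi(y)$, and the same sets $U_i$ form a witness for $GX$.

Conversely, let $Z$ be an $H$-SFT, and let $(Y,\pi,(U_i))$ be a witness for $X\subseteq G\times_HZ$. The set $Y_0=\pi^{-1}(Z)$ is clopen and $H$-invariant, so it is an $H$-SFT. After shrinking and translating the $U_i$, we may assume that they lie in $Y_0$. Then $(Y_0,\pi,(U_i))$ is a witness for $X\cap Z$. In both directions Proposition \ref{crit} applies.
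\end{proof}

\section{Direct products can read their word problem}\label{ssim}

In this section $G=G_1\times G_2$, where $G_1$ and $G_2$ are finitely generated and non-amenable. Call a continuous equivariant map $\pi$ \emph{computable} if from a pattern $p$ one can compute finitely many patterns $q_j$ such that $\pi(y)$ has $p$ at $1$ exactly when $y$ has some $q_j$ at $1$.

\begin{theorem}\label{sim}
If $\p\leq_eW_G$ and $X_\p\neq\emptyset$, then $X_\p$ is the image of an SFT under a computable equivariant map.
\end{theorem}

For c.e. $\p$ this is essentially the theorem of Barbieri, Sablik, and Salo \cite{BSS}. It is remarked in \cite{BBSS} that their argument does not need a recursive presentation. Steps 1 and 2 below follow their idea; we give the details because we need $\pi$ to be computable. Step 3 uses the coloring trick that reduces the word problem to the domino problem \cite{ABJ}.

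\begin{proof}
We may take $S=S_1\cup S_2$, where $S_i\subseteq G_i\setminus\{1\}$ generates $G_i$. Put $S^+=S\cup\{1\}$ and $S_i^+=S_i\cup\{1\}$.

\medskip
{\bf Step 1.} We first prove the conclusion for a non-empty set of the form
\[
X^Q=\{x\in(2^\n)^G\colon (x(gs))_{s\in S^+}\in Q\text{ for all }g\},
\]
where $Q\subseteq(2^\n)^{S^+}$ is effectively closed.

Let $C_i=\{0,1\}^{S_i^+}$. We view $\xi\in C_2^\n$ as a family $(\xi_s)_{s\in S_2^+}$ of points of $2^\n$, and $\eta\in C_1^\n$ as a family $(\eta_s)_{s\in S_1^+}$. Let $R$ be the effectively closed set of pairs $(\xi,\eta)$ such that $\xi_1=\eta_1$ and the two families together form a point of $Q$. There is a finite set $T$ of Wang tiles, with $C_1\sqcup C_2$ among the edge colors, such that $(\xi,\eta)\in R$ if and only if $\n^2$ has a tiling with south boundary $\xi$ and west boundary $\eta$. This is the standard encoding of a computation. One layer carries $\eta(n)$ along row $n$ to the diagonal and then down column $n$. Another layer is the space-time diagram of a machine that starts with $(\xi,\eta)$ on its tape and halts exactly when $(\xi,\eta)\notin R$. The tiles with a halting state are left out.

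Since $G_i$ is non-amenable, there is a finite set $E_i\subseteq G_i$ for which there exist injections $\alpha_i,\beta_i\colon G_i\to G_i$ with disjoint images and with $g^{-1}\alpha_i(g),g^{-1}\beta_i(g)\in E_i$ for all $g$. For any such pair, the map
\[
r_i\colon G_i\times\n\to G_i,\qquad r_i(g,m)=\alpha_i^m(\beta_i(g)),
\]
is injective. Indeed, if $r_i(g,m)=r_i(g',m')$ and $m\geq m'$, then $\alpha_i^{m-m'}(\beta_i(g))=\beta_i(g')$, which forces $m=m'$ and $g=g'$.

A point of $Y$ consists of such pairs $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$, two functions $u,v\colon G\to\{0,1\}$, and a function $\tau\colon G\to T\cup\{\text{blank}\}$. We require the following for all $(g_1,g_2)\in G$.
\begin{enumerate}
\item[(R1)] $\tau(\beta_1(g_1),\beta_2(g_2))$ is a tile.
\item[(R2)] If $\tau(g_1,g_2)$ is a tile, then $\tau(\alpha_1(g_1),g_2)$ and $\tau(g_1,\alpha_2(g_2))$ are tiles that match it on the east and on the north, respectively.
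\item[(R3)] If $\tau(g_1,\beta_2(g_2))$ is a tile, then its south color is $(u(g_1,g_2s))_{s\in S_2^+}$. If $\tau(\beta_1(g_1),g_2)$ is a tile, then its west color is $(v(g_1s,g_2))_{s\in S_1^+}$.
\end{enumerate}
We record the pairs by writing the four displacements $g_i^{-1}\alpha_i(g_i)$, $g_i^{-1}\beta_i(g_i)$ at $(g_1,g_2)$. That the displacements with index $i$ depend only on $g_i$ can be checked along the generators of the other factor. Injectivity, disjointness of images, and (R1)--(R3) are local because the displacements are bounded. So $Y$ is of finite type.

For $y\in Y$ and $g=(g_1,g_2)$, put
\begin{equation}\label{read}
x(g)(m)=u(r_1(g_1,m),g_2),\qquad x^\dagger(g)(n)=v(g_1,r_2(g_2,n)).
\end{equation}
The map $\pi\colon y\mapsto x$ is equivariant. It is computable, since $x(g)(m)$ is found by following $m+1$ recorded displacements from $g$. By (R1) and (R2), the map
\[
(m,n)\mapsto\tau(r_1(g_1,m),r_2(g_2,n))
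\]
is a tiling of $\n^2$. By (R3), its south boundary is $(x(gs))_{s\in S_2^+}$ and its west boundary is $(x^\dagger(gs))_{s\in S_1^+}$. This pair lies in $R$ for every $g$. Hence $x=x^\dagger$ and $x\in X^Q$.

Conversely, let $x\in X^Q$. Fix any pairs $(\alpha_i,\beta_i)$. As the $r_i$ are injective, we can choose $u$ and $v$ so that \eqref{read} holds with $x^\dagger=x$. The quadrants $\{(r_1(g_1,m),r_2(g_2,n))\colon m,n\in\n\}$, $g\in G$, are pairwise disjoint. On the quadrant of $g$, let $\tau$ be a tiling with boundaries $(x(gs))_{s\in S_2^+}$ and $(x(gs))_{s\in S_1^+}$. Leave $\tau$ blank elsewhere. Rules (R1) and (R2) clearly hold. Rule (R3) holds because $r_i(g,n)$ lies in the image of $\beta_i$ only when $n=0$. So $\pi(Y)=X^Q$.

\medskip
{\bf Step 2.} Let $\p$ be c.e. Identify $2^{S^*\times\n}$ computably with $2^\n$, and consider the configurations $\hat x\in(2^{S^*\times\n})^G$ such that, for every $g$:
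\begin{enumerate}
\item $\hat x(gs)(w,n)=\hat x(g)(sw,n)$ for all $s\in S$, $w$, and $n$;
\item $\hat x(g)$ extends no pattern in $\p$.
\end{enumerate}
They form a set $X^Q$ as in Step 1. Put $x(g)(n)=\hat x(g)(\varepsilon,n)$, where $\varepsilon$ is the empty word. By induction on $w$, condition (1) is equivalent to $\hat x(g)(w,n)=x(g\bar w)(n)$ for all $g$, $w$, and $n$. So $\hat x\mapsto x$ is a computable map of $X^Q$ onto $X_\p$.

\medskip
{\bf Step 3.} Let $\p=\Phi(W_G)$. Consider tuples $(x,(c_w)_{w\in S^*})$, where $x\in(2^\n)^G$ and $c_w\colon G\to\{0,1,2,3\}$. These can again be coded as points of $(2^\n)^G$. For every $(p,D)\in\Phi$ and every $g$, forbid the following:
\[
x\text{ has }p\text{ at }g,\quad\text{and}\quad c_w(g)=c_w(g\bar w)\text{ for all }w\in D.
\]
This is a c.e. family of patterns, so it is enough to show that the allowed tuples project onto $X_\p$.

If $D\subseteq W_G$, then the condition on the colors always holds. So $x\in X_\p$ in every allowed tuple. Conversely, let $x\in X_\p$. For $w\notin W_G$, the graph on $G$ with edges $\{g,g\bar w\}$ has no loops and has degree at most $2$; let $c_w$ be a proper coloring of it. Choose the other $c_w$ arbitrarily. Let $(p,D)\in\Phi$. If $D\subseteq W_G$, then $x$ omits $p$. If not, then the condition on the colors fails at every $g$. So the tuple is allowed.
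\end{proof}

\section{Direct products with generic actions}\label{smain}

We keep $G=G_1\times G_2$ as in Section \ref{ssim} and write $W=W_G$. Theorem \ref{direct} is the conjunction of Propositions \ref{suff} and \ref{nec}.

\begin{proposition}\label{suff}
If $W$ is saturated, then $G$ has the STRP.
\end{proposition}

\begin{proof}
Let $Z$ be an SFT and let $V\subseteq Z$ be non-empty and clopen. The lifts of the points of $V$ form a $W$-closed set. So there is $z\in V$ such that $\tilde z'$ is $W$-decidable, and then $\tilde z''$ is $W$-decidable as well.

Let $\p_0$ be the set of patterns that $z$ omits. It is computable from $\tilde z'$, and $X_{\p_0}=\overline{Gz}\subseteq Z$. List all patterns as $p_0,p_1,\ldots$, and put
\[
\p_{n+1}=
\begin{cases}
\p_n\cup\{p_n\}&\text{if }X_{\p_n\cup\{p_n\}}\text{ meets }V,\\
\p_n&\text{otherwise.}
\end{cases}
\]
The lifts of the points of $X_{\p_0}$ are exactly the functions that have no finite restriction in $\p_0$. So at each step we ask whether a certain set, effectively closed relative to $\tilde z'$, is empty. Hence $\p=\bigcup_n\p_n$ is c.e. in $\tilde z''$, and $\p\leq_eW$.

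By compactness, the subshift $X=X_\p\subseteq Z$ meets $V$. No proper subshift $X'\subsetneq X$ meets $V$. Otherwise, take $p_n\in L(X)\setminus L(X')$. Then $X'\subseteq X_{\p_n\cup\{p_n\}}$, so $p_n\in\p$, which is impossible. By Theorem \ref{sim} there are an SFT $Y$ and a factor map $\pi\colon Y\to X$. Then $(Y,\pi,\pi^{-1}(V))$ is a witness for $X$, and Proposition \ref{crit} applies.
\end{proof}

\begin{lemma}\label{tame}
Suppose that $G$ has the STRP. Let $\p\leq_eW$, and let $V$ be a clopen set that meets $X_\p$. Then there is a closed invariant $X\subseteq X_\p$ that meets $V$, such that $L(X)$ is $W$-decidable and a finite union of orbits is dense in $X$.
\end{lemma}

\begin{proof}
Take $\pi\colon Y\to X_\p$ from Theorem \ref{sim} and a projectively isolated $Y'\subseteq Y$ that meets $\pi^{-1}(V)$. Put $X=\pi(Y')$. The set $L(X)$ is computable from $L(Y')$. Now apply Lemma \ref{dec} and (P2).
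\end{proof}

Claim 3 below is related to Day's coding of the halting problem into minimal subsystems \cite{Da}.

\begin{proposition}\label{nec}
If $G$ has the STRP, then $W$ is saturated.
\end{proposition}

\begin{proof}
The proposition follows from Claims 1 and 3.

\medskip
{\bf Claim 1.} Every non-empty $W$-closed set $P$ has a $W$-decidable member.

The set $P^G$ has the form $X_\p$ with $\p\leq_eW$. Take $X\subseteq P^G$ from Lemma \ref{tame}. The lexicographically least element of $\{x(1)\colon x\in X\}$ belongs to $P$ and is computable from $L(X)$.

\medskip
{\bf Claim 2.} The group $G$ has an infinite quotient $\Gamma$ whose word problem is $W$-decidable.

The word problems $M\subseteq S^*$ of the $S$-generated groups form an effectively closed set. The condition $W\subseteq M$ is $W$-closed. The group with word problem $M$ is infinite if and only if, for every $n$, some word $u$ of length $n+1$ satisfies $u^{-1}v\notin M$ for all words $v$ of length at most $n$. This is an effectively closed condition. The set $W$ satisfies all three conditions, so Claim 1 applies.

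\medskip
{\bf Claim 3.} If $b\in2^\n$ is $W$-decidable, then so is $b'$.

As $b'$ is c.e. in $b$, we only need to show that its complement is $\leq_eW$. Let $t(n)\in\n\cup\{\infty\}$ be the running time of the $n$-th machine on input $n$ with oracle $b$. Thus $n\in b'$ exactly when $t(n)<\infty$. Give $\Gamma$ its word metric. View a point $x\in(2^\n)^G$ that is constant on the fibers of $G\to\Gamma$ as a sequence of sets $x_n\subseteq\Gamma$. Consider those $x$ such that, for every $n$:
\begin{enumerate}
\item distinct elements of $x_n$ are at distance greater than $t(n)$;
\item if $t(n)<\infty$, then every element of $\Gamma$ is within distance $t(n)$ of $x_n$.
\end{enumerate}
When $t(n)=\infty$, condition (1) says that $|x_n|\leq1$. These points form a set $X_\p$, where $\p$ is c.e. in $b$ together with the word problem of $\Gamma$. So $\p\leq_eW$.

Fix $m\notin b'$. Taking maximal separated sets, we see that the clopen set $V=\{x\colon1\in x_m\}$ meets $X_\p$. Let $X$ be given by Lemma \ref{tame}, and pick $x^*\in X\cap V$. Consider the clopen subsets $N_n=\{x\in X\colon 1\in x_n\}$ of $X$.

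If $n\notin b'$, then every orbit meets $N_n$ in at most one point. Since a finite union of orbits is dense, $N_n$ is finite. If $n\in b'$, then $x^*_n$ is infinite. The points $\gamma^{-1}x^*$, $\gamma\in x_n^*$, belong to $N_n$, and they are distinct because $x^*_m=\{1\}$. So $n\notin b'$ if and only if $N_n$ is finite.

Every isolated point of $X$ lies in one of the finitely many orbits whose union is dense. So there is a finite set $I$ of isolated points such that $GI$ is the set of all isolated points of $X$. The set $I$ is clopen in $X$. The set $N_n$ is finite if and only if $N_n\subseteq\bar w_1I\cup\cdots\cup\bar w_kI$ for some words $w_1,\ldots,w_k$. Each such inclusion between clopen subsets of $X$ can be decided from $L(X)$. Therefore the complement of $b'$ is c.e. in $L(X)$, and so it is $\leq_eW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(H_j)$ be the given family. By Lemma \ref{exist} there is a saturated $A\subseteq\n$ with $\{(j,w)\colon w\in W_{H_j}\}\leq_eA$. Let
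\[
K_A=\langle a,b,t\mid [t,b^{-n}ab^n]=1\text{ for }n\in A\rangle,\qquad K=K_A\times F_2.
\]
The group $K_A$ is an HNN extension of the free group $\langle a,b\rangle$, so it is torsion-free and non-amenable. The elements $b^{-n}ab^n$ are freely independent. By Britton's lemma \cite{LS}, $t$ commutes with $b^{-n}ab^n$ only if $n\in A$. Thus $A\leq_eW_{K_A}$. Also $W_{K_A}\leq_eA$, since every relation follows from finitely many defining relations.

Hence the word problem of $H_j\times K=(H_j\times K_A)\times F_2$ is $\equiv_eA$, and so it is saturated. By Theorem \ref{direct}, this group has the STRP. The last assertion follows because every countable group embeds in a $2$-generated group \cite{LS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $K$ be as in the proof above.

(1) There are continuum many finitely generated torsion-free groups $H$ up to isomorphism, and a countable group contains only countably many of them. For infinite $H$, the corresponding group $H\times K$ is torsion-free and one-ended.

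(2) Take $H=\z^2$ and use \cite{Ho}.

(3) The group $K=K_A\times F_2$ has the STRP, and $W_K$ is saturated. Suppose that $\pi\colon Y\to\mathbb S_K$ is a factor map from an SFT. Then $\bar w\neq1$ if and only if no $y\in Y$ satisfies $\pi(y)(1)=\pi(y)(\bar w)=1$. This makes $W_K$ a $W_K$-decidable set, which is impossible. By Theorem \ref{free}, the group $K*\z$ does not have the STRP.

(4) Let $H=(\z/2)\wr\z$, and choose $K$ so that $H\times K$ has the STRP. Let $B$ be a set of positive integers that codes $W_K$. We use a standard central extension of $H$. The shift-invariant bilinear form
\[
(f,f')\mapsto\sum_{i-j\in B}f_if'_j\qquad\text{on }\bigoplus_{\z}\z/2
\]
is a $2$-cocycle, and it defines a central extension $H_B$ of $H$ by $\{1,z\}\cong\z/2$. Let $a_n$ be a lift of the $n$-th basis vector. For $n\geq1$, the commutator $[a_0,a_n]$ equals $z$ if $n\in B$, and equals $1$ otherwise. So $H_B$ is finitely generated, and $B$ is $W_{H_B}$-decidable.

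The word problem $\widetilde W$ of $H_B\times K$ is computable from $B$. Hence $\widetilde W$ is $\widetilde W$-decidable, and it is not saturated. By Theorem \ref{direct}, the group $H_B\times K=(H_B\times K_A)\times F_2$ does not have the STRP. It maps onto $H\times K$ with finite kernel, so the two groups are quasi-isometric.
\end{proof}

\end{document}
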